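\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\algA}{\mathcal{A}}
\newcommand{\algB}{\mathcal{B}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hypothesis}{Sparse Product Hypothesis}

\title{Does Spectral Norm Low-Rank Approximation\\ Require Matrix Multiplication?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A near optimal rank-$k$ approximation to an $n\times n$ matrix $M$ in the Frobenius norm can be found in $O(\nnz(M))+n\poly(k/\epsilon)$ time. Woodruff asked in 2014 whether the same is true in the spectral norm, where the standard algorithms multiply $M$ by $k$ vectors. We show that the cost of such a multiplication cannot be avoided. Given any algorithm for spectral norm low-rank approximation with approximation factor $\Delta$, we use $\tilde O(\Delta^2/\eta^2)$ calls to it to multiply a random sparse matrix by $k$ random vectors with relative error $\eta$. The calls are on matrices of the same dimension and sparsity, and nothing is assumed about how the algorithm works. Woodruff's question therefore has a negative answer, even for $\Delta=k^{o(1)}$, unless these products can themselves be approximated in nearly input sparsity time. To our knowledge this is the first conditional runtime lower bound for the problem. Along the way we prove an error correction theorem for real matrix multiplication: an estimate that is only weakly correlated with the product of two random matrices can be boosted to any desired accuracy.
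\end{abstract}

\section{Introduction}

Low-rank approximation is a basic tool for compressing and denoising data. Given $M\in\R^{n\times n}$ and a rank $k$, the goal is to find a matrix $L$ close to $M$, represented as the product of an $n\times k$ and a $k\times n$ matrix. The best choice in every unitarily invariant norm is $M_k$, the singular value decomposition of $M$ truncated to its top $k$ terms.

Matrices built from graphs, text or ratings are usually far too large for a full decomposition. They are also sparse, meaning that the number of non-zero entries $\nnz(M)$ is much smaller than $n^2$. For such inputs one wants an algorithm that runs in \emph{input sparsity time}. Its cost should be nearly linear in $\nnz(M)$, with $k$ appearing only in an additive term that is nearly linear in $n$.

\subsection{Approximation in the spectral norm}

The most studied guarantee is relative error in the Frobenius norm,
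\begin{align}\label{eq:frob}
\norm{M-L}_F\le(1+\epsilon)\norm{M-M_k}_F .
\end{align}
On noisy data this says little. If $M$ has $k$ large singular values followed by a long flat tail, the tail dominates both sides of \eqref{eq:frob}, and $L=0$ may be a valid answer. A guarantee that does force $L$ to capture the large singular values is
\begin{align}\label{eq:spec}
\norm{M-L}\le\Delta\,\norm{M-M_k}=\Delta\,\sigma_{k+1}(M),
\end{align}
where $\norm{\cdot}$ is the spectral norm, $\sigma_i$ is the $i^{th}$ largest singular value, and $\Delta\ge1$ is the approximation factor. Often the algorithm is asked only for a $k$-dimensional subspace, and $L$ is the projection of $M$ onto it.

\subsection{Fast algorithms and known barriers}

Clarkson and Woodruff \cite{CW13} achieve \eqref{eq:frob} in $O(\nnz(M))+n\poly(k/\epsilon)$ time by sparse sketching. Sketching and sampling also give spectral norm bounds at nearly this cost, but with an extra term $\frac{\epsilon}{k}\norm{M-M_k}_F^2$ in the squared error \cite{CEM15,CMM17}. For a flat tail this corresponds to $\Delta\approx\sqrt{\epsilon n/k}$. Li and Woodruff \cite{LW20} treat the Schatten norms, and Chenakkod and Derezi\'nski \cite{CD26} combine sketching with the power method.

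The guarantee \eqref{eq:spec} with $\Delta=1+\epsilon$ is obtained by subspace iteration \cite{RST09,HMT11} or by block Krylov iteration \cite{MM15}. The latter multiplies $M$ and $M^T$ by $O(\log n/\sqrt\epsilon)$ blocks of $k$ vectors, at a cost of $O(\nnz(M)k)$ per block when this is done directly. Woodruff \cite{Woo14} asked whether $O(\nnz(M))+n\poly(k/\epsilon)$ time is possible instead. Bakshi et al.\ \cite{BBK21} single out the dependence on $k$ as a major open question in randomized linear algebra, and use it as a barrier for another problem.

There are strong lower bounds on the number of matrix-vector products needed for low-rank approximation \cite{SER18,BN23,ZWZ26}. These do not bound the runtime. Indeed \eqref{eq:frob} also needs $\Omega(k)$ products, but the vectors can be chosen so that all of them are applied in a single pass. Runtime hardness is known for other tasks. Musco and Woodruff \cite{MW17} reduce matrix multiplication to low-rank approximation of Gram and kernel matrices, and Huang \cite{Hua18} gives a similar reduction for covariance sketches. In both cases the matrix being approximated is given implicitly and already contains a matrix product. We are not aware of any such result for \eqref{eq:spec} with an explicit sparse input.

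\subsection{Our results}

We show that every algorithm for \eqref{eq:spec} can be made to solve the following problem.

\paragraph{The random product problem.}
Let $A\in\{0,\pm1\}^{n\times n}$ have independent entries, each equal to $1$ with probability $p/2$, to $-1$ with probability $p/2$, and to $0$ otherwise. Let $C\in\{\pm1\}^{n\times k}$ be uniform and independent of $A$. Write $D=pn$, so that $\E\nnz(A)=nD$ and $\E\norm{AC}_F^2=nDk$. An algorithm solves the problem \emph{with error $\eta$} if, given $A$ and $C$, it returns $Y$ with
\begin{align*}
\E\norm{Y-AC}_F^2\le\eta^2\cdot nDk .
\end{align*}

We work on a randomized word RAM with $O(\log n)$-bit words. Sparse matrices are given as lists of non-zeros, and $p$ is a rational with $O(\log n)$ bits. A low-rank approximation algorithm may output fixed-point numbers with $\poly(k,\log n)$ bits. The notation $\tilde O(\cdot)$ hides factors polylogarithmic in $n$ and in the accuracy parameters.

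\subsubsection{Lower bounds}

\begin{theorem}[Hardness of spectral norm low-rank approximation]\label{thm:main}
Suppose that an algorithm $\algA$, given any $M\in\{0,\pm1\}^{n\times n}$ with at most $m$ non-zeros, runs in time $T(n,m,k)$ and with probability at least $2/3$ returns the factors of a matrix $L$ satisfying \eqref{eq:spec}. Then for every $\eta\in(0,1)$, the random product problem can be solved with error $\eta$ in expected time
\begin{align*}
\tilde O\!\left(\frac{\Delta^2}{\eta^2}\right)\cdot\Big(T(n,2nD,k)+nD+n\poly(k,\log n)\Big).
\end{align*}
\end{theorem}

The proof is unchanged if $L$ may have rank $\poly(k)$. In Appendix \ref{app:subspace} we extend it to algorithms that return only a subspace. The theorem has content for every $\Delta$ polynomially below $\sqrt k$. An input sparsity time algorithm with $\Delta=k^{1/2-\zeta}$ would approximate $AC$ to any constant error with leading cost $\tilde O(nDk^{1-2\zeta})$.

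Theorem \ref{thm:main} is unconditional. To turn it into a lower bound, we assume that the random product problem needs \emph{some} polynomial dependence on $k$.

\begin{hypothesis}
There is a constant $\delta>0$ such that no algorithm solves the random product problem with error $1/100$, for all $n,p,k$, in expected time $\tilde O(nDk^{\delta})+n\poly(k,\log n)$.
\end{hypothesis}

\begin{corollary}\label{cor:main}
Under the Sparse Product Hypothesis, no algorithm achieves \eqref{eq:spec} with a factor $1\le\Delta\le k^{\delta/2}$ in time $\tilde O(\nnz(M)k^{\delta}/\Delta^2)+n\poly(k,\log n)$. In particular, the answer to Woodruff's question is no.
\end{corollary}

Published algorithms are far from refuting the hypothesis. Direct multiplication costs $O(nDk)$. Keeping a random fraction $q$ of the non-zeros gives error $\sqrt{1/q-1}$, so sampling saves at most a constant factor. Fast rectangular matrix multiplication helps when $A$ is nearly dense. The recent algorithm of Alman and Vassilevska Williams \cite{AV26} for thin products and its extension in \cite{DS26} reach sparser matrices, but their bounds give no improvement when, say, $k\le D\le n^{1/10}$. In Section \ref{sec:bilinear} we show that a bilinear algorithm refuting the hypothesis would also compute \emph{exact} intersection sizes of random sets at essentially the same cost.

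We stress that Corollary \ref{cor:main} is conditional. The hypothesis concerns approximate multiplication of random inputs, so it is stronger than assuming hardness of exact multiplication in the worst case, as is done in \cite{MW17}. We have not derived it from a standard fine-grained conjecture. The bounded word size also matters. With unit cost arithmetic on unbounded numbers, one can pack each row of $C$ into a single number and multiply in one pass, as in \cite{Yuv76}.

\subsubsection{Error correction for real matrix multiplication}

Used directly, $\algA$ gives an estimate of $AC$ whose noise is about $\Delta$ times as large as $AC$ itself. The noise may be a fixed function of $A$ and $C$, so repeating and averaging need not reduce it. Our second result removes such noise, whatever its source. Below, $\ip{X}{X'}=\sum_{u,j}X_{uj}X'_{uj}$.

\begin{theorem}[Boosting a weak product]\label{thm:boost}
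Let $V\ge1$. Suppose that an algorithm $\algB$, run on the random pair $(A,C)$, takes expected time $T_{\algB}$ and returns $F\in\R^{n\times k}$ with
\begin{align}\label{eq:weak}
\E\norm{F}_F^2\le V\cdot nDk\qquad\text{and}\qquad \E\ip{F}{AC}=\gamma\cdot nDk .
\end{align}
Then for every $\eta\in(0,1)$, in expected time $\tilde O(V/\eta^2)\cdot(T_{\algB}+nD+nk)$ one can compute $Y$ with
\begin{align*}
\E\norm{Y-\gamma AC}_F^2\le\eta^2\cdot nDk .
\end{align*}
\end{theorem}

Up to logarithmic factors, $V/\eta^2$ is the number of calls one would use if the errors of $\algB$ were independent and unbiased. Over finite fields, algorithms that compute only some of the entries of a product correctly are known to be correctable \cite{GSS24,HS25,CMS26}. Theorem \ref{thm:boost} is an average-case counterpart over the reals, in which every entry may be wrong.

\section{Lower bounds}\label{sec:lower}

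Like the reduction in \cite{MW17}, ours builds the input from $A$ and a heavily weighted low-rank term involving $C$, which a relative error approximation is not allowed to ignore. For an explicit matrix this is not enough by itself. If $M=A+H$ with $H$ of rank $k$, then $\sigma_{k+1}(M)\ge\sigma_{2k+1}(A)$, which for random $A$ is comparable to $\norm{A}$. So $H$ is a constant factor approximation to $M$, and it reveals nothing about $A$.

We rule out this answer by hiding $H$. We draw a secret $\Theta\in\R^{n\times k}$ and slightly bias the signs of the non-zeros of $A$, so that the resulting matrix $M$ has mean $H=p\,\Theta C^T$. This keeps $M$ sparse, and $H$ is never formed. A spectral norm approximation to $M$ then yields an accurate estimate $\hat\Theta$ of the secret. But $M$ is also tilted along $C$ by chance, by an amount proportional to $AC$, and no estimator can separate the chance tilt from the planted one. The estimation error $\hat\Theta-\Theta$ must therefore be correlated with $AC$. We know $\Theta$, so we can compute this error.

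\begin{theorem}[A weak product from low-rank approximation]\label{thm:weak}
There is an absolute constant $c_0\ge1$ for which the following holds. Let $\algA$ be as in Theorem \ref{thm:main}, let $K\ge2$, and suppose that $D\ge\max(4Kk^2,\,6\ln n)$. Using $O(\log K)$ calls to $\algA$ on matrices with at most $2nD$ non-zeros, and $\tilde O(nD)+n\poly(k,\log n)$ further expected time, one can compute $F$ satisfying \eqref{eq:weak} with $V=c_0\Delta^2$ and $|\gamma-1|\le c_0\Delta/\sqrt K$.
\end{theorem}

We keep these assumptions on $K$ and $D$ until the theorem is proved.

\subsection{Hiding a low-rank matrix}

Set $\tau=\sqrt{K/D}$, so that $2k\tau\le1$. Draw the entries of $\Theta\in\R^{n\times k}$, independently of each other and of $(A,C)$, from the density
\begin{align*}
\pi(x)=\frac{15}{16\tau}\left(1-\frac{x^2}{\tau^2}\right)^2,\qquad x\in[-\tau,\tau].
\end{align*}
This is the law of the median of five uniform points in $[-\tau,\tau]$. It satisfies
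\begin{align}\label{eq:fisher}
\pi(\pm\tau)=0\qquad\text{and}\qquad\int_{-\tau}^{\tau}\frac{\pi'(x)^2}{\pi(x)}\,dx=\int_{-\tau}^{\tau}\frac{15x^2}{\tau^5}\,dx=\frac{10}{\tau^2}.
\end{align}

Define $M$ entry by entry, using independent random choices. If $A_{uv}=0$, set $M_{uv}=0$. Otherwise toss a fair coin.
\begin{itemize}
\item On heads, set $M_{uv}=A_{uv}$.
\item On tails, pick $j\in\{1,\dots,k\}$ uniformly, and let $M_{uv}$ be a random sign with mean $2k\,\Theta_{uj}C_{vj}$.
\end{itemize}
Each non-zero reads at most one entry of $\Theta$ and one of $C$, so its cost does not grow with $k$.

Let $\theta_u$ and $c_v$ denote the rows of $\Theta$ and $C$. Conditioned on $(\Theta,C)$, the pairs $(A_{uv},M_{uv})$ are independent, and for $s=\pm1$,
\begin{align}
\Pr[M_{uv}=s\mid\Theta,C]&=\frac p2\big(1+s\ip{\theta_u}{c_v}\big),\label{eq:law}\\
\E\big[A_{uv}\,\mathbf 1\{M_{uv}=s\}\mid\Theta,C\big]&=\frac{sp}{4}.\label{eq:couple}
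\end{align}
Only heads contributes to \eqref{eq:couple}, since on tails $M_{uv}$ is independent of the sign of $A_{uv}$. By \eqref{eq:law}, $\E[M\mid\Theta,C]$ is the matrix $H=p\,\Theta C^T$, which has rank at most $k$.

To bound $M-H$ we use the following result of Bandeira and van Handel.

\begin{lemma}[From Corollary 3.12 and Remark 3.13 of \cite{BvH16}]\label{lem:bvh}
Let $X$ be a symmetric $N\times N$ matrix whose entries on and above the diagonal are independent, have mean zero, and are at most $b$ in magnitude. Suppose that the variances in each row sum to at most $\sigma^2$. Then $\Pr[\norm{X}\ge5\sigma+t]\le Ne^{-t^2/(cb^2)}$ for all $t\ge0$, where $c$ is an absolute constant.
\end{lemma}

Condition on $(\Theta,C)$, and apply the lemma to the symmetric $2n\times2n$ matrix with zero diagonal blocks and off-diagonal blocks $M-H$ and $(M-H)^T$. We may take $b=2$ and $\sigma^2=D$. Integrating the tail gives
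\begin{align}\label{eq:noise}
\E\norm{M-H}^2=O(D+\log n)=O(D).
\end{align}

\subsection{Estimating the secret}

The next lemma is the only place where $\algA$ is used. It is essential that the estimator sees only $M$ and $C$.

\begin{lemma}\label{lem:estimate}
From $M$ and $C$, using $O(\log K)$ calls to $\algA$ on matrices with at most $2nD$ non-zeros and $O(\nnz(M))+n\poly(k,\log n)$ further time, one can compute $\hat\Theta\in[-\tau,\tau]^{n\times k}$ with
\begin{align*}
\E\norm{\hat\Theta-\Theta}_F^2=O\!\left(\frac{\Delta^2nk}{D}\right).
\end{align*}
\end{lemma}

\begin{proof}
If some row of $M$ has more than $2D$ non-zeros, return $0$. By the Chernoff bound this has probability at most $ne^{-D/3}\le1/n\le1/K$, where we used $K\le D\le n$.

Otherwise, run $\algA$ on $M$ independently $t$ times, for an odd $t=O(\log K)$, to get $L_1,\dots,L_t$. Use the factors to compute $X_i=L_iC/D$. Choose the index $i$ that minimizes the median of $\norm{X_i-X_1}_F,\dots,\norm{X_i-X_t}_F$. Let $\hat\Theta$ be $X_i$ with its entries clipped to $[-\tau,\tau]$.

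For the analysis, define
\begin{align*}
X^*=\frac{HC}{D}=\frac{\Theta C^TC}{n}\qquad\text{and}\qquad r=(\Delta+1)\norm{M-H}\,\frac{\sqrt{nk}}{D}.
\end{align*}
Since $H$ has rank at most $k$, we have $\sigma_{k+1}(M)\le\norm{M-H}$. A successful run thus has $\norm{L_i-H}\le(\Delta+1)\norm{M-H}$, and so
\begin{align}\label{eq:onerun}
\norm{X_i-X^*}_F\le\frac{\norm{L_i-H}\,\norm{C}_F}{D}\le r .
\end{align}
With probability at least $1-1/K$, more than half of the runs succeed. In that case every successful run has median distance at most $2r$, and hence so does the chosen one. The chosen matrix is then within $2r$ of more than half of the runs. One of those runs is successful, so the chosen matrix is within $3r$ of $X^*$.

Next, $(X^*-\Theta)_{uj}=\sum_{l\ne j}\Theta_{ul}(C^TC)_{lj}/n$. The terms are uncorrelated, so the second moment is at most $k\tau^2/n=kK/(nD)\le1/D$. Clipping can only move a matrix closer to $\Theta$. On the two failure events, which have total probability at most $2/K$, each entry has squared error at most $4\tau^2$. Altogether,
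\begin{align*}
\E\norm{\hat\Theta-\Theta}_F^2\le18\,\E r^2+\frac{2nk}{D}+\frac2K\cdot4\tau^2nk=18\,\E r^2+\frac{10nk}{D}.
\end{align*}
By \eqref{eq:noise}, $\E r^2=O(\Delta^2nk/D)$.
\end{proof}

\subsection{The estimation error contains the product}

We now show that any accurate estimator reveals $AC$. The calculation is the one behind the van Trees inequality \cite{GL95}. In differential privacy it is known as the fingerprinting lemma or the score attack \cite{DSS15,CWZ23}, and it shows that accurate estimates leak information about individual samples. We use the leak to compute.

\begin{lemma}\label{lem:score}
Let $\hat\Theta$ be any bounded function of $M$, $C$ and independent random coins. Then
\begin{align*}
\Big|\,2\,\E\ip{\hat\Theta-\Theta}{AC}-nk\,\Big|\le\frac{\sqrt{10nk}}{\tau}\Big(\E\norm{\hat\Theta-\Theta}_F^2\Big)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
Fix $u$ and $j$. For $s=\pm1$ define
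\begin{align*}
\phi_{uj}=\E[\hat\Theta_{uj}\mid\Theta,C]\qquad\text{and}\qquad h_v(s)=\E[\hat\Theta_{uj}\mid\Theta,C,M_{uv}=s].
\end{align*}
For fixed $C$, the function $\phi_{uj}$ depends on $\Theta$ only through the product distribution \eqref{eq:law}. It is therefore a polynomial in $\Theta$. The variable $\Theta_{uj}$ affects only row $u$ of $M$, and does not affect the probability that an entry is zero. The product rule gives
\begin{align*}
\frac{\partial\phi_{uj}}{\partial\Theta_{uj}}=\frac p2\sum_{v=1}^nC_{vj}\big(h_v(1)-h_v(-1)\big).
\end{align*}
Given $\Theta$, $C$ and $M_{uv}$, the estimate $\hat\Theta$ is independent of $A_{uv}$. Also $A_{uv}=0$ whenever $M_{uv}=0$. So \eqref{eq:couple} implies $\E[\hat\Theta_{uj}A_{uv}\mid\Theta,C]=\frac p4(h_v(1)-h_v(-1))$. Multiplying by $2C_{vj}$ and summing over $v$,
\begin{align}\label{eq:score}
2\,\E\big[\hat\Theta_{uj}(AC)_{uj}\mid\Theta,C\big]=\frac{\partial\phi_{uj}}{\partial\Theta_{uj}}.
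\end{align}
Since $A$ has mean zero and is independent of $(\Theta,C)$, we have $\E[\Theta_{uj}(AC)_{uj}]=0$. Take expectations in \eqref{eq:score} and integrate by parts in $\Theta_{uj}$. The boundary terms vanish by \eqref{eq:fisher}, leaving
\begin{align*}
2\,\E\big[(\hat\Theta-\Theta)_{uj}(AC)_{uj}\big]-1
=\E\,\frac{\partial(\phi_{uj}-\Theta_{uj})}{\partial\Theta_{uj}}
=-\E\left[(\hat\Theta_{uj}-\Theta_{uj})\frac{\pi'(\Theta_{uj})}{\pi(\Theta_{uj})}\right].
\end{align*}
Sum over all $nk$ pairs $(u,j)$, and apply Cauchy--Schwarz together with \eqref{eq:fisher}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Draw $\Theta$, build $M$, compute $\hat\Theta$ by Lemma \ref{lem:estimate}, and return
\begin{align*}
F=2D\,(\hat\Theta-\Theta).
\end{align*}
Lemma \ref{lem:estimate} gives the runtime and the bound $\E\norm{F}_F^2=O(\Delta^2nDk)$. By Lemma \ref{lem:score},
\begin{align*}
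|\gamma-1|\le\frac{1}{nk}\cdot\frac{\sqrt{10nk}}{\tau}\cdot O\!\left(\Delta\sqrt{\frac{nk}{D}}\right)=O\!\left(\frac{\Delta}{\sqrt K}\right).
\end{align*}

On the word RAM we keep $O(\log n)$ bits of $\tau$, $\Theta$ and $\hat\Theta$. For any fixed $a$, this process can be coupled with the exact one so that, except with probability $n^{-a}$, both produce the same $M$ and their outputs differ by at most $n^{-a}$ in each entry. All entries of $F$ and $AC$ are $O(n)$. For large enough $a$, rounding therefore changes $\gamma$ and $\E\norm{F}_F^2/(nDk)$ by $O(1/n)$. Since $K\le n$, this is absorbed into $c_0$.
\end{proof}

The main result follows by combining Theorem \ref{thm:weak} with Theorem \ref{thm:boost}, which is proved in the next section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K=\lceil4c_0^2\Delta^2/\eta^2\rceil$. If $D<\max(4Kk^2,6\ln n)$, compute $AC$ exactly. This takes expected time $O(nDk+nk)\le K\cdot n\poly(k,\log n)$, which is within the claimed bound.

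Otherwise Theorem \ref{thm:weak} provides an algorithm $\algB$ with $V=c_0\Delta^2$ and $|\gamma-1|\le\eta/2$. Apply Theorem \ref{thm:boost} to $\algB$ with error $\eta/2$. The runtime is as claimed, and by the triangle inequality
\begin{align*}
\big(\E\norm{Y-AC}_F^2\big)^{1/2}\le\big(\E\norm{Y-\gamma AC}_F^2\big)^{1/2}+|\gamma-1|\sqrt{nDk}\le\eta\sqrt{nDk},
\end{align*}
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Substitute $T(n,m,k)=\tilde O(mk^\delta/\Delta^2)+n\poly(k,\log n)$ and $\eta=1/100$ into Theorem \ref{thm:main}. Since $\Delta^2\le k^\delta$, the resulting time is $\tilde O(nDk^\delta)+n\poly(k,\log n)$, contrary to the hypothesis. A positive answer to Woodruff's question would give such an algorithm with $\Delta=2$ for all $k\ge4^{1/\delta}$, and for smaller $k$ the product can be computed directly.
\end{proof}

\section{Error correction for real matrix multiplication}\label{sec:boost}

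To prove Theorem \ref{thm:boost}, we run $\algB$ on noisy copies of the input, in which each entry is kept with probability $\rho$ and resampled otherwise. The expected output is a polynomial in $\rho$. After symmetrizing $\algB$, the lowest order term of this polynomial is exactly $\rho^2\gamma AC$, and all systematic error lies in the higher order terms. A signed average over a few values of $\rho$ then isolates the coefficient of $\rho^2$.

\subsection{The lowest order term}

We use the Hoeffding, or Efron--Stein, decomposition; see \cite[Chapter 8]{OD14}. A function $G$ of finitely many independent variables can be written uniquely as $G=\sum_SG^S$, where $G^S$ depends only on the variables in $S$ and averages to zero over each one of them. The components are orthogonal. Write $G_i=\sum_{|S|=i}G^S$. Our variables are the entries of $A$ and $C$.

Let $(A_\rho,C_\rho)$ be obtained by keeping each entry independently with probability $\rho$, and otherwise drawing it afresh. This pair has the same distribution as $(A,C)$, and
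\begin{align}\label{eq:noiseop}
\E[G(A_\rho,C_\rho)\mid A,C]=\sum_{i\ge0}\rho^i\,G_i(A,C).
\end{align}

To symmetrize $\algB$, draw independent uniformly random signed permutation matrices $P,Q\in\R^{n\times n}$ and $R\in\R^{k\times k}$, and set
\begin{align*}
\algB'(A,C)=P^T\,\algB(PAQ^T,QCR)\,R^T .
\end{align*}
For each fixed $P,Q,R$, the pair $(PAQ^T,QCR)$ is distributed as $(A,C)$ and has product $PACR$. Hence $\algB'$ satisfies \eqref{eq:weak} with the same $V$ and $\gamma$. Let $G(A,C)$ be the expected output of $\algB'$ over all of its coins. Then $\E\norm{G}_F^2\le VnDk$, and for all signed permutation matrices $P,Q,R$,
\begin{align}\label{eq:equiv}
G(PAQ^T,QCR)=P\,G(A,C)\,R .
\end{align}

\begin{lemma}\label{lem:level}
$G_0=G_1=0$ and $G_2=\gamma AC$.
\end{lemma}

\begin{proof}
Changing the signs of some variables preserves their distribution. By uniqueness of the decomposition, a sign change that negates or fixes the entry $G_{uj}$ does the same to each component $G^S_{uj}$.

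By \eqref{eq:equiv}, negating row $u$ of $A$ negates $G_{uj}$. So does negating column $j$ of $C$. A non-zero component $G_{uj}^S$ must therefore involve an entry from row $u$ of $A$ and an entry from column $j$ of $C$. This shows $G_0=G_1=0$.

If $|S|=2$, then $S=\{A_{uv},C_{v'j}\}$ for some $v,v'$, and the component is odd in each of these variables. An odd function on $\{0,\pm1\}$ is linear, so the component is a multiple of $A_{uv}C_{v'j}$. Negating both column $v$ of $A$ and row $v$ of $C$ fixes $G$, so the multiple is zero unless $v=v'$. Applying \eqref{eq:equiv} with permutation matrices shows that the coefficient of $A_{uv}C_{vj}$ in $G_{uj}$ is the same number $\gamma'$ for all $u,v,j$. Thus $G_2=\gamma'AC$.

Finally, every component of $AC$ has size two. By orthogonality, $\gamma nDk=\E\ip{G}{AC}=\E\ip{G_2}{AC}=\gamma'nDk$.
\end{proof}

\subsection{Isolating the product}

Taking $\rho$ small would suppress the higher order terms, but at a polynomial cost in variance. We avoid that cost with a signed combination of noise rates, a device that goes back to Pisier \cite{Pis80}.

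\begin{lemma}\label{lem:weights}
Let $\ell\ge2$ be an integer, and let $\rho_a=a/(4\ell^2)$ for $a=0,\dots,2\ell^2$. In $\poly(\ell)$ time one can find rational weights $w_a$ with $\norm{w}_1\le16\ell^4$ whose moments $\mu_i=\sum_aw_a\rho_a^i$ satisfy $\mu_2=1$ and $|\mu_i|\le16\ell^42^{-\ell}$ for all $i\ge3$.
\end{lemma}

\begin{proof}
Let $f$ be a polynomial of degree at most $\ell$, and let $\norm{f}_\infty$ be its maximum magnitude on $[0,1/2]$. Markov's inequality for polynomials gives $\norm{f'}_\infty\le4\ell^2\norm{f}_\infty$. Every point of the interval is within $1/(8\ell^2)$ of some $\rho_a$, so $\norm{f}_\infty\le2\max_a|f(\rho_a)|$. Using Markov's inequality twice,
\begin{align*}
\tfrac12|f''(0)|\le8\ell^4\norm{f}_\infty\le16\ell^4\max_a|f(\rho_a)| .
\end{align*}
By the Hahn--Banach theorem, there are weights with $\norm{w}_1\le16\ell^4$ such that $\frac12f''(0)=\sum_aw_af(\rho_a)$ for all such $f$. A linear program of size $\poly(\ell)$ finds them. Taking $f(x)=x^i$ gives $\mu_2=1$ and $\mu_i=0$ for $3\le i\le\ell$. For $i>\ell$ we have $|\mu_i|\le\norm{w}_12^{-\ell}$.
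\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boost}]
Choose $\ell=O(\log(2V/\eta))$ so that $16\ell^42^{-\ell}\le\eta/\sqrt{2V}$, and take the weights of Lemma \ref{lem:weights}. In one trial, pick $a$ with probability $|w_a|/\norm{w}_1$, draw $(A_{\rho_a},C_{\rho_a})$, and compute
\begin{align*}
Z=\norm{w}_1\operatorname{sign}(w_a)\,\algB'(A_{\rho_a},C_{\rho_a}).
\end{align*}
Return the average $Y$ of $t=\lceil512\,\ell^8V/\eta^2\rceil$ trials, which are independent given $(A,C)$.

By \eqref{eq:noiseop} and Lemma \ref{lem:level},
\begin{align*}
\E[Z\mid A,C]=\gamma AC+\sum_{i\ge3}\mu_iG_i(A,C).
\end{align*}
For each $a$ the input to $\algB'$ is distributed as $(A,C)$, so $\E\norm{Z}_F^2\le256\,\ell^8VnDk$. Splitting the error into bias and variance, and using the orthogonality of the $G_i$,
\begin{align*}
\E\norm{Y-\gamma AC}_F^2\le\sum_{i\ge3}\mu_i^2\,\E\norm{G_i}_F^2+\frac{\E\norm{Z}_F^2}{t}
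\le\frac{\eta^2}{2V}\cdot VnDk+\frac{\eta^2}{2}\,nDk=\eta^2nDk .
\end{align*}

It remains to draw $A_\rho$ without visiting all $n^2$ positions. Generate an independent copy $A'$ of $A$ by sampling the gaps between its non-zeros. At each position where $A$ or $A'$ is non-zero, take the entry of $A$ with probability $\rho$ and the entry of $A'$ otherwise. All other positions are zero. A trial thus takes expected time $\tilde O(T_{\algB}+nD+nk)$.
\end{proof}

\subsection{Exact answers from bilinear algorithms}\label{sec:bilinear}

We close with some evidence for the Sparse Product Hypothesis. Entry sampling, oblivious sketching and Strassen-type algorithms all compute bilinear functions of the two matrices once their coins are fixed. For bilinear algorithms, approximate multiplication already solves an exact problem: counting the triangles through the edges of a sparse lopsided graph, as studied in \cite{AV26}. Here the sets are random and a small fraction of the counts may be wrong.

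\begin{theorem}[Set intersections from an approximate product]\label{thm:bilinear}
Fix a set $E$ of positions in an $n\times n$ matrix. Suppose that an arithmetic circuit with $g$ gates computes a bilinear map $Y(A,C)$, for $A$ supported on $E$, and that $\E\norm{Y(A,C)-AC}_F^2\le\eta^2|E|k$ when all inputs are independent uniform signs. Let $S_1,\dots,S_n,S'_1,\dots,S'_n\subseteq\{1,\dots,k\}$ contain each element independently with probability $q=k^{-1/2}$. Then $O(g+|E|+nk)$ arithmetic operations and $|E|$ roundings give the exact value of $|S_u\cap S'_v|$ for all but an expected $4\eta^2$ fraction of the pairs $(u,v)\in E$.
\end{theorem}

\begin{proof}
Let $B$ and $C$ have rows $b_u=\mathbf 1_{S_u}-q\mathbf 1$ and $c_v=\mathbf 1_{S'_v}-q\mathbf 1$. The function $\ip{B}{Y(A,C)}$ is linear in $A$. By the Baur--Strassen theorem \cite{BS83}, all of its partial derivatives $z_{uv}$ with respect to the entries $A_{uv}$ can be computed with $O(g+nk)$ gates. The corresponding derivatives of $\ip{B}{AC}$ are
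\begin{align*}
\ip{b_u}{c_v}=|S_u\cap S'_v|-q|S_u|-q|S'_v|+1 .
\end{align*}
The assumption says that the squared coefficients of the trilinear form $\ip{B}{Y(A,C)-AC}$ sum to at most $\eta^2|E|k$. The entries of $B$ and $C$ are independent, with mean zero and variance at most $q$. Hence
\begin{align*}
\E\sum_{(u,v)\in E}\big(z_{uv}-\ip{b_u}{c_v}\big)^2\le q^2\eta^2|E|k=\eta^2|E| .
\end{align*}
In expectation, at most $4\eta^2|E|$ of these errors have magnitude $1/2$ or more. For every other pair, rounding $z_{uv}+q|S_u|+q|S'_v|-1$ gives $|S_u\cap S'_v|$.
\end{proof}

The sets have about $\sqrt k$ elements. A bilinear refutation of the hypothesis would thus intersect them at an amortized cost of $k^\delta$ per pair, for arbitrarily small $\delta$, on sparse random lists of pairs.

\section{Conclusion}

We have reduced the approximate multiplication of a random sparse matrix by $k$ vectors to rank-$k$ approximation in the spectral norm, with overhead $\tilde O(\Delta^2)$ at constant error. In the other direction, subspace iteration reduces constant factor approximation to $O(\log n)$ exact products. Up to logarithmic factors and $n\poly(k)$ terms, the cost of \eqref{eq:spec} thus lies between that of an approximate product of random matrices and that of an exact product of arbitrary ones. Under the Sparse Product Hypothesis, this separates the spectral norm from the Frobenius norm.

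The main remaining question is whether these two multiplication problems have the same complexity. An obstacle is that a solution to \eqref{eq:spec} stays valid, up to a constant factor, under any perturbation of $M$ whose norm is a small multiple of $\sigma_{k+1}(M)$. This makes it hard to read exact information from the output. It would also be interesting to find a runtime lower bound for the $1/\sqrt\epsilon$ factor in block Krylov iteration, which our reduction does not address.

\begin{thebibliography}{CEM{\etalchar}15}
\providecommand{\etalchar}{$^+$}

\bibitem[AV26]{AV26}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem[BBK+21]{BBK21}
A.~Bakshi, C.~Bhattacharyya, R.~Kannan, D.~P. Woodruff, and S.~Zhou.
Learning a latent simplex in input-sparsity time.
In \emph{ICLR}, 2021.

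\bibitem[BN23]{BN23}
A.~Bakshi and S.~Narayanan.
Krylov methods are (nearly) optimal for low-rank approximation.
In \emph{FOCS}, 2023.

\bibitem[BS83]{BS83}
W.~Baur and V.~Strassen.
The complexity of partial derivatives.
\emph{Theoretical Computer Science}, 22, 1983.

\bibitem[BvH16]{BvH16}
A.~S. Bandeira and R.~van Handel.
Sharp nonasymptotic bounds on the norm of random matrices with independent entries.
\emph{Annals of Probability}, 44(4), 2016.

\bibitem[CD26]{CD26}
S.~Chenakkod and M.~Derezi\'nski.
Accelerating power method with fast sketching for stronger low-rank approximation.
arXiv:2605.09755, 2026.

\bibitem[CEM+15]{CEM15}
M.~B. Cohen, S.~Elder, C.~Musco, C.~Musco, and M.~Persu.
Dimensionality reduction for $k$-means clustering and low rank approximation.
In \emph{STOC}, 2015.

\bibitem[CMM17]{CMM17}
M.~B. Cohen, C.~Musco, and C.~Musco.
Input sparsity time low-rank approximation via ridge leverage score sampling.
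In \emph{SODA}, 2017.

\bibitem[CMS26]{CMS26}
G.~Couteau, N.~Melissaris, and T.~R. Sajith.
Hardness self-amplification in linear algebra and fine-grained cryptography.
arXiv:2611.04680, 2026.

\bibitem[CW13]{CW13}
K.~L. Clarkson and D.~P. Woodruff.
Low rank approximation and regression in input sparsity time.
In \emph{STOC}, 2013.

\bibitem[CWZ23]{CWZ23}
T.~T. Cai, Y.~Wang, and L.~Zhang.
Score attack: A lower bound technique for optimal differentially private learning.
Preprint, 2023.

\bibitem[DSS+15]{DSS15}
C.~Dwork, A.~Smith, T.~Steinke, J.~Ullman, and S.~Vadhan.
Robust traceability from trace amounts.
In \emph{FOCS}, 2015.

\bibitem[GL95]{GL95}
R.~D. Gill and B.~Y. Levit.
Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound.
\emph{Bernoulli}, 1, 1995.

\bibitem[GSS24]{GSS24}
A.~Gola, I.~Shinkar, and H.~Singh.
Matrix multiplication reductions.
In \emph{RANDOM}, 2024.

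\bibitem[HMT11]{HMT11}
N.~Halko, P.-G. Martinsson, and J.~A. Tropp.
Finding structure with randomness: Probabilistic algorithms for constructing approximate matrix decompositions.
\emph{SIAM Review}, 53(2), 2011.

\bibitem[HS25]{HS25}
S.~Hirahara and N.~Shimizu.
Error-correction of matrix multiplication algorithms.
In \emph{STOC}, 2025.

\bibitem[Hua18]{Hua18}
Z.~Huang.
Near optimal frequent directions for sketching dense and sparse matrices.
In \emph{ICML}, 2018.

\bibitem[LW20]{LW20}
Y.~Li and D.~P. Woodruff.
Input-sparsity low rank approximation in Schatten norm.
In \emph{ICML}, 2020.

\bibitem[MM15]{MM15}
C.~Musco and C.~Musco.
Randomized block Krylov methods for stronger and faster approximate singular value decomposition.
In \emph{NIPS}, 2015.

\bibitem[MW17]{MW17}
C.~Musco and D.~P. Woodruff.
Is input sparsity time possible for kernel low-rank approximation?
In \emph{NIPS}, 2017.

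\bibitem[O'D14]{OD14}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[Pis80]{Pis80}
G.~Pisier.
Un th\'eor\`eme sur les op\'erateurs lin\'eaires entre espaces de Banach qui se factorisent par un espace de Hilbert.
\emph{Annales scientifiques de l'\'Ecole Normale Sup\'erieure}, 13, 1980.

\bibitem[RST09]{RST09}
V.~Rokhlin, A.~Szlam, and M.~Tygert.
A randomized algorithm for principal component analysis.
\emph{SIAM Journal on Matrix Analysis and Applications}, 31(3), 2009.

\bibitem[SER18]{SER18}
M.~Simchowitz, A.~El Alaoui, and B.~Recht.
Tight query complexity lower bounds for PCA via finite sample deformed Wigner law.
In \emph{STOC}, 2018.

\bibitem[Sub26]{DS26}
Subquadratic time matrix multiplication data structures beyond the dual exponent, with applications.
arXiv:2612.46974, Corollary 7.8.

\bibitem[Woo14]{Woo14}
D.~P. Woodruff.
Sketching as a tool for numerical linear algebra.
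\emph{Foundations and Trends in Theoretical Computer Science}, 10(1--2), 2014.

\bibitem[Yuv76]{Yuv76}
G.~Yuval.
An algorithm for finding all shortest paths using $N^{2.81}$ infinite-precision multiplications.
\emph{Information Processing Letters}, 4(6), 1976.

\bibitem[ZWZ+26]{ZWZ26}
H.~Zhang, W.~Wu, C.~Zhang, Y.~Li, C.~Zheng, C.~Fang, H.~Li, and Z.~Lin.
Matrix-vector complexity of low-rank approximation.
arXiv:2609.35840, 2026.

\end{thebibliography}

\appendix

\section{Hardness of finding only a subspace}\label{app:subspace}

One might hope to escape Theorem \ref{thm:main} by returning only a basis for the column space of $L$, since projecting $M$ onto that space is itself a product with $k$ vectors. This does not help, because the part of the projection that we need can be estimated by sampling. Row spaces are handled by running the algorithm on $M^T$.

\begin{theorem}[Hardness of finding a subspace]\label{thm:subspace}
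Theorem \ref{thm:main} remains true if $\algA$ returns only a matrix $U\in\R^{n\times k}$ such that, with probability at least $2/3$, the orthogonal projection $\Pi$ onto the column span of $U$ satisfies $\norm{M-\Pi M}\le\Delta\,\sigma_{k+1}(M)$.
\end{theorem}

\begin{proof}
It suffices to prove Lemma \ref{lem:estimate} for such an algorithm. As there, we may assume that every row of $M$ has at most $2D$ non-zeros. After the $i^{th}$ run, form $\tilde M$ by keeping each non-zero of $M$ independently with probability $1/k$ and multiplying it by $k$. Set
\begin{align*}
X_i=\Pi(\tilde MC)/D .
\end{align*}
Computing $\tilde MC$ takes expected time $\tilde O(nD+nk)$. Applying $\Pi$ in exact rational arithmetic takes $n\poly(k,\log n)$ time. Both are within the budget of Theorem \ref{thm:weak}.

Fix $M$, $C$ and $\Pi$. The entries of $\tilde M-M$ are independent, with mean zero and variance at most $kM_{uv}^2$. Writing $e_u$ for the standard basis vectors,
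\begin{align*}
\E\norm{\Pi(\tilde M-M)C}_F^2\le\sum_{u,v}kM_{uv}^2\,\norm{\Pi e_u}^2\,\norm{c_v}^2\le2Dk^2\operatorname{tr}\Pi\le2Dk^3\le2Dnk,
\end{align*}
since $k^2\le D\le n$. By Markov's inequality, $\norm{\Pi(\tilde M-M)C}_F\le6\sqrt{Dnk}$ except with probability $1/18$. So with probability at least $2/3-1/18>3/5$, we have $\norm{X_i-X^*}_F\le r'$ in place of \eqref{eq:onerun}, where
\begin{align*}
r'=\Big((\Delta+1)\norm{M-H}+6\sqrt D\Big)\frac{\sqrt{nk}}{D}.
\end{align*}
By \eqref{eq:noise}, $\E(r')^2=O(\Delta^2nk/D)$. A majority of $O(\log K)$ runs still satisfy this bound with probability at least $1-1/K$, and the estimate still depends only on $M$, $C$ and independent coins. The rest of the proof is unchanged.
\end{proof}

\end{document}
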